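\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\slz}{\mathrm{SL}_2(\Z)}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

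\title[Central $L$-values in arbitrary level]{Central $L$-values of newforms of arbitrary level and local polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Males, Mono, Rolen and Wagner detected the vanishing of twisted central $L$-values of newforms of square-free level by means of Zagier's sums over quadratic forms, and Dombrowsky treated odd levels. Both results need weight at least $4$ and restrict the discriminants and the Atkin--Lehner signs. We prove such a criterion for every newform on $\Gamma_0(N)$, in every even weight, and for every quadratic twist. In weight at least $4$ it suffices to compare the values at $0$ and $\frac13$, and their difference gives an exact formula for the $L$-value. We also determine precisely which pairs of discriminants can be tested by sums of this kind.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

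\subsection{Motivation and previous work}

Let $f(z)=\sum_{n\ge1}a_f(n)e^{2\pi inz}$ be a normalized newform in $S_{2k}(N)$, the space of cusp forms of weight $2k$ on $\Gamma_0(N)$. For a fundamental discriminant $D$ (we allow $D=1$), put $\chi_D=\left(\frac D\cdot\right)$ and
\[
L(f\otimes\chi_D,s)\coloneqq\sum_{n\ge1}a_f(n)\chi_D(n)n^{-s}.
\]
Kohnen \cite{Koh} and Waldspurger \cite{Wal} related the product $L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)$ to integrals of $f$ over the geodesics of discriminant $DD_0$. Zagier \cite{Zag} discovered that the cusp forms representing such integrals are encoded by elementary sums of powers of quadratic polynomials, which are finite at rational arguments. These sums are the boundary values of the local polynomials in the locally harmonic Maass forms of Bringmann, Kane and Kohnen \cite{BKK}.

Ehlen, Guerzhoy, Kane and Rolen \cite{EGKR} turned this into a finite test for the vanishing of central values when $k=1$ and $\dim S_2(N)=1$. Hecke operators were brought in by Kong to handle larger spaces (see the account in \cite{Dom}). Earlier, Skoruppa \cite{Sko} had found related finite formulas for coefficients of Jacobi forms, where the discriminants are squares modulo $4N$.

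\subsection{Previous work: discussion and example}

For a prime $p\nmid N$, let $T_p$ act as usual on $S_{2k}(N)$, and on $1$-periodic functions on $\Q$ by
\begin{equation}\label{eq:hecke}
T_p\Ps(x)\coloneqq\Ps(px)+p^{2k-2}\sum_{j\bmod p}\Ps\Big(\frac{x+j}p\Big).
\end{equation}
This is $p^{2k-1}$ times the operator of weight $2-2k$ used in \cite{MMRW}. A \emph{Hecke polynomial for $f$} is a product
\[
\T=(T_{p_1}-a_1)\cdots(T_{p_m}-a_m),\qquad p_j\nmid N,\quad a_j\in\C,
\]
which maps $S_{2k}(N)$ onto $\C f$. If $k=1$, we also require that $\T$ contain the factor $(T_p-p-1)^2$ for some prime $p\equiv1\pmod N$. Such products exist by strong multiplicity one and because $a_f(p)\ne p+1$ in weight $2$. We write $\T f=\lambda f$, so that $\lambda\neq0$. Let $\omega_p(f)$ be the Atkin--Lehner eigenvalue of $f$ at $p$.

\begin{thm}[{\cite[Theorem 1.2]{MMRW}}]\label{thm:old}
Suppose that $N$ is square-free and $k\ge2$. Let $D\ne D_0$ be fundamental discriminants of sign $(-1)^k$ which are squares modulo $4N$ and satisfy $\chi_D(p)=\chi_{D_0}(p)=\omega_p(f)$ for all $p\mid N$. Then $L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)=0$ exactly when $\T$ maps
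\begin{equation}\label{eq:old}
x\longmapsto\sum_{\substack{Q=[a,b,c],\ b^2-4ac=DD_0\\ N\mid a,\ a<0<Q(x,1)}}\chi_{D_0}(Q)Q(x,1)^{k-1}
\end{equation}
to a constant function on $\Q$. Here $\chi_{D_0}(Q)$ is the genus character.
\end{thm}

The strongest extension known to us is due to Dombrowsky \cite[Theorem 1]{Dom}. She allows every odd $N$, drops the condition modulo $4N$, and phrases the criterion as the modularity of a local polynomial. She still assumes that $k\ge2$, that $D\neq D_0$ have sign $(-1)^k$ and are prime to $N$, and that $\chi_D(p)=\chi_{D_0}(p)$ and $\omega_p(f)=\chi_D(p^n)$ whenever $p^n\,\|\,N$.

These hypotheses omit many twists of root number $+1$. For example, even congruent numbers correspond to $k=1$, $N=32$ and $8\mid D$, which none of the criteria above covers. Similar restrictions occur for definite theta series: the formulas of Sirolli and Tornar\'ia \cite{ST} exclude square levels over $\Q$, as well as all $D$ divisible by a prime $p$ with $p^2\mid N$.

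\subsection{Main results}

From now on $N\ge1$ and $k\ge1$ are arbitrary. We call a pair $(D,D_0)$ of fundamental discriminants \emph{admissible} if $DD_0$ is a square in $\R$ and in $\Q_p$ for all $p\mid N$. This is an equivalence relation with at most $4^{\nu(N)+1}$ classes, where $\nu(N)$ counts the primes dividing $N$.

Given an admissible pair, choose a square root $\rho_p\in\Z_p$ of $DD_0$ for each $p\mid N$, and an integer $\rho\equiv DD_0\pmod2$ with $\rho\equiv\rho_p\pmod{2N\Z_p}$. If $D=D_0$, take $\rho=\rho_p=|D|$. Put
\[
\Qc_{N,DD_0,\rho}\coloneqq\{[a,b,c]\in\Z^3\colon b^2-4ac=DD_0,\ N\mid a,\ b\equiv\rho\ (\mathrm{mod}\ 2N)\}.
\]
For $D\ne D_0$ and $x\in\Q$, we define the finite sum
\begin{equation}\label{eq:Pdef}
\Ps_{D,D_0}(x)\coloneqq\sum_{\substack{Q=[a,b,c]\in\Qc_{N,DD_0,\rho}\\ aQ(x,1)<0}}\chi_{D_0}(Q)\sgn(Q(x,1))\,Q(x,1)^{k-1}.
\end{equation}
For $D=D_0$ we add two elementary finite sums, given in \eqref{eq:Pw}, which account for the forms vanishing at $\infty$ or at $x$.

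\begin{thm}\label{thm:main}
Let $f\in S_{2k}(N)$ be any newform, $\T$ a Hecke polynomial for $f$, and $(D,D_0)$ an admissible pair. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)=0$.
\item $\T\Ps_{D,D_0}$ is constant on $\Q$.
\item The number $A(D,D_0)\coloneqq\T\Ps_{D,D_0}(x_f)-\T\Ps_{D,D_0}(0)$ is zero.
\end{enumerate}
Here $x_f=\frac13$ if $k\ge2$. If $k=1$, then $x_f$ is a rational number of denominator at most $N$ which depends only on $f$ and $\sgn(D)$.
\end{thm}

\begin{rmks}\
\begin{enumerate}[leftmargin=*]
\item The pair $(D,D)$ is always admissible. Hence we obtain a criterion for $L(f\otimes\chi_D,k)=0$ with no hypothesis on $N$, $k$, $f$ or $D$.
\item The pairs in Theorem \ref{thm:old} and in \cite{Dom} are admissible. For them, the sum of \eqref{eq:Pdef} over all $\rho$ modulo $2N$ is twice \eqref{eq:old}. The Atkin--Lehner involutions permute the classes $\rho$, so this summation multiplies the contribution of $f$ by $\prod_{p^n\|N}(1+\omega_p(f)\chi_{D_0}(p^n))$. This explains the earlier sign conditions. We avoid them by fixing $\rho$, as in \cite{GKZ}.
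\item A remark in \cite{MMRW} proposes a test at $2k-1$ rational points. Such points cannot be chosen freely, as the sums are periodic. For $k\ge2$, part (iii) provides two points which always work.
\end{enumerate}
\end{rmks}

Theorem \ref{thm:main} comes from an exact formula. Let $\Ec_f(x)=\sum_{n\geq1} a_f(n)n^{1-2k}e^{2\pi inx}$ be the Eichler integral of $f$ (see \eqref{eq:eichler} if $k=1$), and put $\Phi^+_f\coloneqq\re\Ec_f$ and $\Phi^-_f\coloneqq\im\Ec_f$.

\begin{thm}\label{thm:exact}
In the setting of Theorem \ref{thm:main}, let $\varepsilon\coloneqq(-1)^k\sgn(D_0)$. There are $\gamma\in\C$ and $\beta\in\R$ such that
\[
\T\Ps_{D,D_0}(x)=\gamma+\frac{2(2k-2)!\,\lambda\beta}{(4\pi)^{2k-1}\langle f,f\rangle}\,\Phi^\varepsilon_f(x)
\]
for all $x\in\Q$, and
\[
\beta^2=\frac{(k-1)!^2}{(2\pi)^{2k}}(DD_0)^{k-\frac12}L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k).
\]
\end{thm}

In particular, all quadratic twists of $f$ are computed by forms of discriminant $O_f(|D|)$.

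\begin{cor}\label{cor:all}
For every newform $f\in S_{2k}(N)$ there is a set $\mathcal D$ of at most $4^{\nu(N)+1}$ fundamental discriminants with the following property. If $D$ is any fundamental discriminant such that $f\otimes\chi_D$ has root number $+1$, then $(D,D_0)$ is admissible for some $D_0\in\mathcal D$ with $A(D_0,D_0)\ne0$, and
\[
L(f\otimes\chi_D,k)=L(f\otimes\chi_{D_0},k)\Big(\frac{D_0}D\Big)^{k-\frac12}\Big(\frac{A(D,D_0)}{A(D_0,D_0)}\Big)^2.
\]
\end{cor}

It remains to consider pairs which are not admissible. The coefficients $\chi_{D_0}(Q)$ in \eqref{eq:Pdef} are an example of a \emph{genus weight}: a function $w$ on a single genus of level $N$ of rational forms of discriminant $DD_0$ which transforms like the genus character (see Subsection \ref{sec:forms}). Each genus weight has a sum $\Ps_w$, defined as in \eqref{eq:Pdef}. Let $f_D$ be the newform attached to $f\otimes\chi_D$, and put
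\[
s_p(D)\coloneqq\omega_p(f_D)\,(-1,D)_p,
\]
where $(\cdot,\cdot)_p$ is the Hilbert symbol, and $\omega_p(f_D)=1$ if $p$ does not divide the level of $f_D$. These signs describe the exact range of the criterion.

\begin{thm}\label{thm:range}
Let $f$, $\T$ and $x_f$ be as in Theorem \ref{thm:main}, and let $D\ne D_0$ be any fundamental discriminants with $DD_0>0$.
\begin{enumerate}[label={\rm(\roman*)},leftmargin=*]
\item If $s_p(D)\ne s_p(D_0)$ for some $p\mid N$, then $\T\Ps_w$ is constant for every genus weight $w$, whether or not the $L$-values vanish.
\item Otherwise, $L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)=0$ if and only if $\T\Ps_w(x_f)=\T\Ps_w(0)$ for each of the finitely many genus weights $w$ supported on forms $Q$ with $8N^3Q$ integral. If $N$ is square-free, it suffices to test the single sum \eqref{eq:Pdef}, for any solution $\rho$ of $\rho^2\equiv DD_0\pmod{4N}$, and such a solution exists.
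\end{enumerate}
\end{thm}

We use no forms of half-integral weight. Instead we construct locally harmonic forms from Eichler--Shimura cohomology, in the spirit of the intersection numbers of \cite{Sko}, and we apply Waldspurger's formula for toric periods. The resulting identity for cycle integrals (Proposition \ref{prop:cycle}) extends \cite[Corollary 3]{Koh}. It is a classical form of the explicit Waldspurger formulas in \cite{CST,FMP}, and we claim no novelty for its test vectors. We include a proof in order to identify the set of quadratic forms and the constant.

Section \ref{sec:prelim} collects the results that we quote, and Section \ref{sec:local} studies the local polynomials. Theorem \ref{thm:exact} is proved in Section \ref{sec:exact}, Theorem \ref{thm:main} and Corollary \ref{cor:all} in Section \ref{sec:main}, and Theorem \ref{thm:range} in Section \ref{sec:range}. Examples and open questions follow in Sections \ref{sec:ex} and \ref{sec:q}.

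\section*{Notation}

\begin{itemize}[leftmargin=*]
\item $\Gamma\coloneqq\Gamma_0(N)$ and $\Delta\coloneqq DD_0>0$.
\item $\langle g,h\rangle\coloneqq\int_{\Gamma\backslash\H}g\overline h\,y^{2k-2}\,dx\,dy$. We do not divide by the index of $\Gamma$.
\item $(F|_\kappa\alpha)(z)\coloneqq\det(\alpha)^{\kappa/2}(cz+d)^{-\kappa}F(\alpha z)$ for $\alpha=\sm abcd$ with $\det\alpha>0$.
\item $G\coloneqq\mathrm{PGL}_2$. A superscript $+$ on a group indicates positive determinant.
\item $\A$ and $\A_{\rm fin}$ are the adeles and the finite adeles of $\Q$.
\item $\Kc=\prod_p\Kc_p\subset G(\widehat\Z)$ consists of the matrices with lower left entry divisible by $N$. Thus $G(\A_{\rm fin})=G(\Q)^+\Kc$ and $G(\Q)^+\cap\Kc=\Gamma/\{\pm1\}$.
\item $B_k(X)$ is the $k$-th Bernoulli polynomial, and $\sgn(0)\coloneqq0$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Modular forms and Eichler integrals}

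For $g\in S_{2k}(N)$ and $z\in\H\cup\Q$, let
\begin{equation}\label{eq:eichler}
\Ec_g(z)\coloneqq\frac{(-2\pi i)^{2k-1}}{(2k-2)!}\int_z^{i\infty}g(\tau)(\tau-z)^{2k-2}\,d\tau .
\end{equation}
This equals $\sum_n a_g(n)n^{1-2k}e^{2\pi inz}$ if $z\in\H$ or $k\geq2$. With \eqref{eq:hecke} we have $T_p\Ec_g=\Ec_{T_pg}$.

Let $V$ be the space of real polynomials in $X$ of degree at most $2k-2$, with the action $|_{2-2k}$. For $F\colon\H\to V$ and $\sigma\in\slz$, put $(F|\sigma)(z)\coloneqq F(\sigma z)|_{2-2k}\sigma$. Taking real parts of coefficients, define
\[
I_g(z;X)\coloneqq\re\int_z^{i\infty}g(\tau)(\tau-X)^{2k-2}\,d\tau .
\]
Then $I_g|\sigma-I_{g|\sigma}$ is independent of $z$. A cocycle $\Gamma\to V$ is \emph{parabolic} if it is a coboundary on the stabilizer of each cusp.

\begin{prop}[Eichler--Shimura, {\cite[Theorem 8.4]{Shi}}]\label{prop:ES}
Every parabolic cocycle $\Gamma\to V$ is cohomologous to $\gamma\mapsto I_g|\gamma-I_g$ for exactly one $g\in S_{2k}(N)$.
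\end{prop}

\subsection{Quadratic forms, genus characters, and cycle integrals}\label{sec:forms}

The group $G$ acts on binary quadratic forms by $Q|\alpha\coloneqq\det(\alpha)^{-1}Q\circ\alpha$. Over a field of characteristic zero, it is transitive on the forms of discriminant $\Delta$. For a real form $Q=[a,b,c]$ and $z\in\H$, let
\[
Q_z\coloneqq\frac{a|z|^2+b\re(z)+c}{\im(z)},
\]
so that $(Q|\alpha)_z=Q_{\alpha z}$ for $\alpha\in G(\R)^+$. We orient the geodesic $S_Q\coloneqq\{z\colon Q_z=0\}$ so that $Q_z<0$ on its left.

A \emph{weight function} is a real-valued function $w$ on the rational forms of discriminant $\Delta$ which is invariant under a subgroup of finite index in $\slz$, and whose support has bounded denominators. The geodesics of its support form a locally finite family. For $\alpha\in G(\Q)^+$, define the weight function $w^\alpha$ by $w^\alpha(Q|\alpha)\coloneqq w(Q)$. If $w$ is $\Gamma$-invariant, put
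\[
C_w(g)\coloneqq\sum_{Q\bmod\Gamma}w(Q)\int_{\Gamma_Q\backslash S_Q}g(z)Q(z,1)^{k-1}\,dz\qquad(g\in S_{2k}(N)),
\]
where $\Gamma_Q$ is the stabilizer of $Q$. Let $g_w\in S_{2k}(N)$ be the form with $\langle g,g_w\rangle=C_w(g)$ for all $g$.

The \emph{genus} of a rational form $Q_0$ is the set of rational forms $Q_0|\kappa$ with $\kappa\in\Kc$. A \emph{genus weight} with base form $Q_0$ is a function $w$ supported on this genus such that
\begin{equation}\label{eq:genus}
w(Q_0)=\pm1,\qquad w(Q_0|\kappa)=\chi_{D_0}(\det\kappa)\,w(Q_0)
\end{equation}
whenever $Q_0|\kappa$ is rational. It is a $\Gamma$-invariant weight function.

For an integral form $Q$ of discriminant $DD_0$, the genus character is $\chi_{D_0}(Q)\coloneqq\chi_{D_0}(r)$ if $Q$ represents an integer $r$ prime to $D_0$, and $0$ otherwise. It does not depend on the choice of $r$; see \cite[Section I.2]{GKZ}. We use this level one definition even if $\gcd(D_0,N)>1$.

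\begin{lemma}\label{lem:parity}
Every genus weight $w$ satisfies $\overline{C_w(f)}=(-1)^k\sgn(D_0)\,C_w(f)$.
\end{lemma}

\begin{proof}
Let $Q'\coloneqq Q|\sm{-1}001=[-a,b,-c]$. Then $w(Q')=\sgn(D_0)w(Q)$ by \eqref{eq:genus}. The map $z\mapsto-\overline z$ carries $S_Q$ to $S_{Q'}$ and respects their orientations. Since $\overline{f(z)}=f(-\overline z)$ and $\overline{Q(z,1)}=-Q'(-\overline z,1)$, the conjugate of the integral for $Q$ is $(-1)^k$ times the integral for $Q'$.
\end{proof}

\subsection{Work of Waldspurger, Tunnell, and Saito}

Let $\pi=\otimes\pi_v$ be the representation of $G(\A)$ generated by
\[
\varphi_f(\gamma g\kappa)\coloneqq(f|_{2k}g)(i)\qquad(\gamma\in G(\Q),\ g\in G(\R)^+,\ \kappa\in\Kc).
\]
We realize $\pi_v$ in its Kirillov model for the standard character $\psi_v$. Thus $\sm su01$ sends $W(y)$ to $\psi_v(uy)W(sy)$, and $\langle W,W'\rangle=\int W\overline{W'}\,d^\times y$, where $\vol(\Z_p^\times)=1$ and $d^\times y=dy/|y|$ on $\R^\times$. We have $\varphi_f=\otimes W_v$ with
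\[
W_\infty(y)=y^ke^{-2\pi y}\quad(y>0),\qquad W_p(y)=a_f(p^j)p^{-jk}\quad(y\in p^j\Z_p^\times,\ j\ge0),
\]
and $W_v=0$ elsewhere. Norms on $\pi$ refer to the probability measure on $G(\Q)\backslash G(\A)$. Let $S$ be a finite set of primes containing those dividing $N$. A superscript $S$ removes the Euler factors at $S$ and at $\infty$. Rankin's formula for the residue of $\sum a_f(n)^2n^{-s}$ at $s=2k$ reads
\begin{equation}\label{eq:rankin}
\|\varphi_f\|^2=\frac{L^S(1,\pi,\mathrm{Ad})}{\zeta^S(2)}\,\|W_\infty\|^2\prod_{p\in S}\Big(1-\frac1p\Big)\|W_p\|^2 .
\end{equation}

Now let $D\ne D_0$, let $K\coloneqq\Q(\sqrt\Delta)$, and let $\eta$ be the character of $K$. The stabilizer $T\subset G$ of a rational form $Q_0$ of discriminant $\Delta$ is the torus $K^\times/\Q^\times$, and the determinant corresponds to the norm. Viewing Dirichlet characters as idele class characters, put
\[
\chi\coloneqq\chi_{D_0}\circ\det=\chi_D\circ\det\qquad\text{on }[T]\coloneqq T(\Q)\backslash T(\A).
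\]
We give $T(\Q_p)\cap\Kc_p$ volume $1$, and $T(\R)\cong\R^\times$ the measure $d^\times y$. For $W\in\pi_v$, the integral
\[
J_v(W)\coloneqq\int_{T(\Q_v)}\langle\pi_v(t)W,W\rangle\chi(t)\,dt
\]
converges absolutely.

\begin{prop}[{\cite[Proposition 7]{Wal}, \cite[Theorem 1.4]{YZZ}}]\label{prop:wald}
Let $S$ contain the primes dividing $N\Delta$ and those at which $Q_0$ is not a primitive integral form. If $0\neq\varphi=\otimes\varphi_v\in\pi$ and $\varphi_p=W_p$ for $p\notin S$, then
\[
\frac{\big|\int_{[T]}\varphi\chi\,dt\big|^2}{\|\varphi\|^2}=\frac{\vol([T])}2\,\frac{\zeta^S(2)L^S(f\otimes\chi_D,k)L^S(f\otimes\chi_{D_0},k)}{L^S(1,\pi,\mathrm{Ad})L^S(1,\eta)}\prod_{v\in S\cup\{\infty\}}\frac{J_v(\varphi_v)}{\|\varphi_v\|^2}.
\]
\end{prop}

The formula is written so that it is unaffected by rescaling $dt$. The omitted Euler factors at $s=k$ are finite and non-zero by Deligne's bound. Since $\omega_p(f_D)$ is the local root number of $\pi_p\otimes\chi_D$, the theorem of Tunnell and Saito takes the following form.

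\begin{prop}[{\cite{Tun2,Sai}, \cite[Theorem 1.3]{YZZ}}]\label{prop:TS}
Suppose that $K_p\coloneqq K\otimes\Q_p$ is a field. The space of $\xi\in\pi_p$ with $\pi_p(t)\xi=\chi(t)\xi$ for all $t\in T(\Q_p)$ has dimension $1$ if $s_p(D)=s_p(D_0)$, and dimension $0$ otherwise.
\end{prop}

\subsection{The tree}\label{sec:tree}

We recall the standard description of the action of $T(\Q_p)$ on the tree of lattice classes in $\Q_p^2$. A vertex has \emph{depth} $j$ if its multiplier ring in $K_p$ is $\Z_p+p^j\mathcal O_{K_p}$. Let $U_j\subset T(\Q_p)$ be the image of the units of this ring. The vertices of depth $0$ form a point, an edge or a line, according as $p$ is inert, ramified or split, and the depth is the distance from this set. A vertex of depth $j\ge1$ has exactly one neighbour of depth $j-1$, its \emph{parent}, of which it is a \emph{child}. The torus is transitive on the vertices of depth $j$, with stabilizer $U_j$. Hence $U_j$ fixes all vertices of depth at most $j$, and is transitive on the children of each vertex of depth $j$.

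Write $\Delta=\mathfrak f^2\operatorname{disc}(K)$ and $j_0\coloneqq\operatorname{ord}_p\mathfrak f$. Then $j_0\ge1$ exactly when $p$ divides both $D$ and $D_0$. Moreover $j_0\le1$ for odd $p$, and $j_0\le3$ for $p=2$. The standard vertex $[\Z_p^2]$ has depth $j$ exactly when $p^{j-j_0}Q_0$ is primitive at $p$.

The character $\chi$ induces to $\chi_D\oplus\chi_{D_0}$. By the conductor-discriminant formula, its conductor is a Galois-stable ideal of norm $\mathfrak f^2$, hence equals $\mathfrak f\mathcal O_K$. Therefore
\begin{equation}\label{eq:cond}
\chi|_{U_j}=1\iff j\ge j_0 .
\end{equation}

\section{Local polynomials and Eichler integrals}\label{sec:local}

\subsection{Local polynomials}

Let $w$ be a weight function, and choose a rational $h>0$ such that $w$ is invariant under $\sm1h01$. Let $\sum'$ run over the forms $Q=[0,b,c]$ in the support of $w$, modulo this translation. This sum is finite, and it is empty unless $\Delta$ is a square. For $t\in\R$, put
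\begin{align*}
m(w)&\coloneqq\frac1h\sideset{}{'}\sum w(Q)\sgn(b)\,b^{k-1},\\
\mathcal B_w(t;X)&\coloneqq-\frac1k\sideset{}{'}\sum w(Q)\sgn(b)(bh)^{k-1}B_k\Big(\frac{X+c/b}h-\Big\lfloor\frac{t+c/b}h\Big\rfloor\Big).
\end{align*}
At a jump in $t$ we take the mean of the one-sided limits. Neither expression depends on $h$; for $\mathcal B_w$ this is the distribution relation of $B_k$.

Given $x\in\Q$ with denominator $q$, choose $\sigma\in\slz$ with $\sigma\infty=x$, and put
\[
R_w(x)\coloneqq\begin{cases}-\mathcal B_{w^\sigma}(\sigma^{-1}\infty;\sigma^{-1}\infty)&\text{if }k=1,\\ m(w^\sigma)/(2q^2)&\text{if }k=2,\\0&\text{if }k\ge3.\end{cases}
\]
This does not depend on the choice of $\sigma$. We define
\begin{equation}\label{eq:Pw}
\Ps_w(x)\coloneqq\sum_{aQ(x,1)<0}w(Q)\sgn(Q(x,1))Q(x,1)^{k-1}+\mathcal B_w(x;x)+R_w(x).
\end{equation}
The sum is finite, because $\Delta q^2=(2au+bq)^2-4aQ(u,q)$ for $x=u/q$. In level one, corrections of this type for square discriminants appear in \cite{Zag}; see also \cite{LS}.

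Let $w_{D,D_0}$ be equal to $\chi_{D_0}$ on $\Qc_{N,DD_0,\rho}$ and to $0$ elsewhere. Then $\Ps_{D,D_0}\coloneqq\Ps_{w_{D,D_0}}$, which is \eqref{eq:Pdef} if $D\ne D_0$. The next result extends \cite[Theorem 1.3]{MMRW}.

\begin{prop}\label{prop:split}
Let $w$ be a $\Gamma$-invariant weight function. If $k=1$, assume that $m(w^\sigma)=0$ for all $\sigma\in\slz$. Then
\[
\Ps_w(x)=\gamma_w(x)+\frac{2(2k-2)!}{(4\pi)^{2k-1}}\re\Ec_{g_w}(x)\qquad(x\in\Q),
\]
where $\gamma_w$ is constant if $k\ge2$, and depends only on the $\Gamma$-orbit of $x$ if $k=1$.
\end{prop}

\begin{proof}
\emph{Step 1: a modular completion.} For $z\in\H$, define
\[
P_w(z;X)\coloneqq\frac12\sum_{a\ne0}w(Q)\big(\sgn Q_z-\sgn a\big)Q(X,1)^{k-1}+\mathcal B_w(\re z;X).
\]
Only the finitely many semicircles passing through or above $z$ contribute. The values lie in $V$: for $k\geq2$ we have $k\le2k-2$, and for $k=1$ the coefficient of $X$ is $-m(w)=0$. The same holds for each $w^\sigma$. From $B_k(Y+1)-B_k(Y)=kY^{k-1}$ we obtain, for all $z,z'\in\H$,
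\[
P_w(z;X)-P_w(z';X)=\frac12\sum_Qw(Q)\big(\sgn Q_z-\sgn Q_{z'}\big)Q(X,1)^{k-1},
\]
where now the forms with $a=0$ are included. It follows that $P_w|\sigma-P_{w^\sigma}$ is independent of $z$ for every $\sigma\in\slz$. Directly from the definition, it is zero if $\sigma$ is a translation.

Thus $\gamma\mapsto P_w|\gamma-P_w$ is a cocycle $\Gamma\to V$. It is parabolic, because the stabilizer of the cusp $\sigma\infty$ fixes $P_{w^\sigma}|\sigma^{-1}$, which differs from $P_w$ by an element of $V$. By Proposition \ref{prop:ES}, there are $g\in S_{2k}(N)$ and $v\in V$ such that
\[
F\coloneqq P_w-I_g-v
\]
is $\Gamma$-invariant. For every $\sigma\in\slz$ we then have
\begin{equation}\label{eq:cusp}
F|\sigma=P_{w^\sigma}-I_{g|\sigma}-v_\sigma
\end{equation}
for some $v_\sigma\in V$, with $v_1=v$. The other three terms in \eqref{eq:cusp} are invariant under $\sm1N01$, so $v_\sigma$ is a constant polynomial. Consequently it depends only on the $\Gamma$-orbit of $\sigma\infty$.

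\emph{Step 2: boundary values.} Let $x=\sigma\infty$ have denominator $q$. We compute the limit of $F(x+iy;x)$ as $y\to0^+$ in two ways. Since $\sgn Q_{x+iy}=\sgn(Q(x,1)+ay^2)$, the definition of $F$ gives the limit
\[
\Ps_w(x)-R_w(x)-\re\int_x^{i\infty}g(\tau)(\tau-x)^{2k-2}\,d\tau-v .
\]

On the other hand, $F(x+iy)=(F|\sigma)(z')|_{2-2k}\sigma^{-1}$ with $z'=\sigma^{-1}\infty+i/(q^2y)$. As $y\to0^+$, the point $z'$ rises above all semicircles and $I_{g|\sigma}(z')\to0$. By \eqref{eq:cusp}, $(F|\sigma)(z')$ tends to $\mathcal B_{w^\sigma}(\sigma^{-1}\infty;X)-v_\sigma$. For any $r\in V$, the value of $r|_{2-2k}\sigma^{-1}$ at $X=x$ is $q^{2-2k}$ times the coefficient of $X^{2k-2}$ in $r$. For $\mathcal B_{w^\sigma}$, this coefficient is $0$ if $k\ge3$, is $-m(w^\sigma)/2$ if $k=2$, and is $\mathcal B_{w^\sigma}$ itself if $k=1$. Hence the limit is $-R_w(x)$ if $k\geq2$, and $-R_w(x)-v_\sigma$ if $k=1$. Comparing the two results gives
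\begin{equation}\label{eq:bv}
\Ps_w(x)=\gamma_w(x)+\re\int_x^{i\infty}g(\tau)(\tau-x)^{2k-2}\,d\tau,
\end{equation}
with $\gamma_w=v$ if $k\ge2$, and $\gamma_w(x)=v-v_\sigma$ if $k=1$.

\emph{Step 3: identification of $g$.} For $g_1\in S_{2k}(N)$, the differential $\theta\coloneqq g_1(z)F(z;z)\,dz$ is $\Gamma$-invariant. By \eqref{eq:cusp}, it decays exponentially at the cusps. Away from the geodesics we have $\partial_{\overline z}F(z;z)=\frac12\overline{g(z)}(\overline z-z)^{2k-2}$, so that
\[
d\theta=i(-4)^{k-1}g_1\overline g\,y^{2k-2}\,dx\wedge dy .
\]
Along $S_Q$, the form $Q$ contributes $-w(Q)g_1(z)Q(z,1)^{k-1}dz$ to the value of $\theta$ on the left minus its value on the right. Stokes' theorem on $\Gamma\backslash\H$, cut along the geodesics, yields
\[
i(-4)^{k-1}\langle g_1,g\rangle=-C_w(g_1).
\]
Hence $g=-i(-4)^{1-k}g_w$. Inserting this into \eqref{eq:bv} and using \eqref{eq:eichler} completes the proof.
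\end{proof}

\subsection{Hecke polynomials}

\begin{cor}\label{cor:hecke}
For every $\Gamma$-invariant weight function $w$ there is $\gamma\in\C$ such that
\[
\T\Ps_w(x)=\gamma+\frac{2(2k-2)!\,\lambda}{(4\pi)^{2k-1}\langle f,f\rangle}\re\Big(\overline{C_w(f)}\,\Ec_f(x)\Big)\qquad(x\in\Q).
\]
\end{cor}

\begin{proof}
The form $g_w$ is the sum of $\overline{C_w(f)}f/\langle f,f\rangle$ and of eigenforms of the $T_p$, $p\nmid N$, which $\T$ annihilates. The eigenvalues of an eigenform $g$ are real, so $\re\Ec_g$ is an eigenfunction of \eqref{eq:hecke} with the same eigenvalues. For $k\ge2$, the claim now follows from Proposition \ref{prop:split}.

For $k=1$ we use the argument of Manin and Drinfeld. Write $\T=\T'(T_p-p-1)^2$ with $p\equiv1\pmod N$, and let $\alpha$ run over $\sm p001$ and $\sm1j0p$, $0\le j<p$. Each $\alpha$ preserves every $\Gamma$-orbit of cusps, since $p\equiv1\pmod N$. Consider the $\Gamma$-invariant weight function
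\[
w'\coloneqq\sum_\alpha w^\alpha-(p+1)w .
\]
The Hecke correspondence is its own transpose, so $C_{w'}(g)=C_w((T_p-p-1)g)$ and $g_{w'}=(T_p-p-1)g_w$.

For any weight function $w$ and any $\delta=\sm{d_1}*0{d_2}\in G(\Q)^+$, the definitions give
\[
\mathcal B_{w^\delta}(t;t)=\mathcal B_w(\delta t;\delta t),\qquad m(w^\delta)=\frac{d_1}{d_2}\,m(w).
\]
Given $\sigma\in\slz$, write $\alpha\sigma=\sigma'\delta$ with $\sigma'\in\slz$ and $\delta$ upper triangular. The first identity shows that $R_{w^\alpha}(x)=R_w(\alpha x)$. The other two terms of \eqref{eq:Pw} transform in the same way, and so $\Ps_{w'}=(T_p-p-1)\Ps_w$.

Moreover $m(w^{\sigma'})=m(w^\sigma)$, because $\sigma'\infty$ and $\sigma\infty$ are $\Gamma$-equivalent. As $\alpha$ varies, $d_1/d_2$ takes the value $p$ once and the value $1/p$ exactly $p$ times. Hence $m((w')^\sigma)=0$, and Proposition \ref{prop:split} applies to $w'$. The second factor $T_p-p-1$ annihilates $\gamma_{w'}$, and we conclude as before.
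\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

\subsection{Genera and toric periods}

All forms below have discriminant $\Delta$.

\begin{lemma}\label{lem:orbits}\
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item The primitive forms over $\Z_p$ make up one $G(\Z_p)$-orbit.
\item Let $p\mid N$ and $\Delta=\rho_p^2$ with $\rho_p\in\Z_p$. The primitive forms over $\Z_p$ with $a\in N\Z_p$ and $b\equiv\rho_p\pmod{2N\Z_p}$ make up the $\Kc_p$-orbit of $[0,\rho_p,1]$.
\item Given a $\Kc_p$-orbit of forms over $\Q_p$ for each $p\mid N$, some rational form lies in all these orbits and is primitive at all other primes.
\item If the primitive forms in $\Qc_{N,\Delta,\rho}$ make up one genus, then $w_{D,D_0}$ is a genus weight. In particular, this holds for admissible pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A primitive form represents a unit, so we may assume $c\in\Z_p^\times$. Acting by $\sm c001$ gives $c=1$. Lower triangular unipotent matrices then change $b$ by any element of $2\Z_p$, and $b$ modulo $2\Z_p$ is determined by $\Delta$.

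(b) By Gauss's lemma, a primitive form factors into primitive linear forms,
\begin{equation}\label{eq:factor}
Q=(\alpha X+\beta Y)(\gamma X+\delta Y),\qquad\alpha\delta-\beta\gamma=\rho_p .
\end{equation}
Here $a=\alpha\gamma$ and $b-\rho_p=2\beta\gamma$. The two congruences therefore say that $\gamma\in N\Z_p$, and $\Kc_p$ preserves this condition. If it holds, then $(\gamma,\delta)$ is the bottom row of an element of $\Kc_p$, and $Q$ is equivalent to some $[0,\rho_p,c]$. We reach $c=1$ by a translation if $\rho_p$ is a unit, and by $\sm c001$ otherwise.

(c) Take a primitive integral form $Q_1$. Choose $g\in G(\A_{\rm fin})$, trivial away from $N$, such that $Q_1|g_p$ lies in the given orbits. If $g=\gamma\kappa\in G(\Q)^+\Kc$, then $Q_1|\gamma$ is as required.

(d) A prime dividing $a$, $b$ and $c$ divides $\mathfrak f$, hence $D_0$. So $\chi_{D_0}$ vanishes on imprimitive forms. If $Q_0|\kappa$ represents $r$, then $Q_0$ represents $r\det\kappa$ modulo $D_0$, which gives \eqref{eq:genus}. The last claim follows from (a), (b) and (c).
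\end{proof}

\begin{lemma}\label{lem:global}
Let $D\ne D_0$, let $w$ be a genus weight with base form $Q_0$, and let $S$ be as in Proposition \ref{prop:wald}. Then
\[
|C_w(f)|^2=\Delta^{k-1}\frac{(k-1)!^2}{(2\pi)^{2k}}\,\frac{\vol([T])}{2L^S(1,\eta)}\,L^S(f\otimes\chi_D,k)L^S(f\otimes\chi_{D_0},k)\prod_{p\in S}\Big(1-\frac1p\Big)J_p(W_p).
\]
\end{lemma}

\begin{proof}
We may assume $w(Q_0)=1$. Put $U\coloneqq T(\A_{\rm fin})\cap\Kc$. For $t\in T(\A_{\rm fin})$, write $t=\gamma\kappa\in G(\Q)^+\Kc$, and let $Q_t\coloneqq Q_0|\gamma=Q_0|\kappa^{-1}$. Then $w(Q_t)=\chi(t)$, and $\gamma$ conjugates $T(\Q)^+\cap U$ to $\Gamma_{Q_t}/\{\pm1\}$.

The map $t\mapsto Q_t$ is a bijection from $T(\Q)^+\backslash T(\A_{\rm fin})/U$ to the set of $\Gamma$-classes in the genus. Indeed, if $Q_t$ and $Q_{t'}$ are equivalent, then $\gamma'\in T(\Q)^+\gamma\Gamma$, so $t'\in T(\Q)^+tU$. Conversely, a rational form $Q_0|\kappa^{-1}$ equals $Q_0|\gamma$ for some $\gamma\in G(\Q)$. We may take $\det\gamma>0$, because $\sqrt\Delta$ has negative norm, and then $\gamma\kappa\in T(\A_{\rm fin})$.

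Choose $g_\infty\in G(\R)^+$ with $Q_0|g_\infty=[0,\sqrt\Delta,0]$, and let $\varphi\coloneqq\pi(g_\infty)\varphi_f$. For $t_y\coloneqq g_\infty\sm y001g_\infty^{-1}\in T(\R)^+$, we have $\varphi(t_yt)=y^k(f|_{2k}\gamma^{-1}g_\infty)(iy)$. Along $S_{Q_t}$, parametrized by $z=\gamma^{-1}g_\infty(iy)$, this gives
\[
f(z)Q_t(z,1)^{k-1}\,dz=i^k\Delta^{\frac{k-1}2}\varphi(t_yt)\,d^\times y .
\]
Since $[T]=T(\Q)^+\backslash(T(\R)^+\times T(\A_{\rm fin}))$, summing over $t$ yields
\[
C_w(f)=i^k\Delta^{\frac{k-1}2}\int_{[T]}\varphi\chi\,dt .
\]

If $T(\Q_v)=g\sm*001g^{-1}$, then Fubini's theorem gives, for the measure $d^\times y$ on the torus,
\begin{equation}\label{eq:splitJ}
J_v(W)=\Big|\int_{\Q_v^\times}\big(\pi_v(g^{-1})W\big)(y)\,\chi_{D_0}(y)\,d^\times y\Big|^2 .
\end{equation}
In particular $J_\infty(\varphi_\infty)=(k-1)!^2(2\pi)^{-2k}$. Now combine Proposition \ref{prop:wald} with \eqref{eq:rankin}.
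\end{proof}

\subsection{Local integrals}

The number $J_p(W_p)$ makes sense for any form $Q_0$ over $\Q_p$, and depends only on its $\Kc_p$-orbit. Let $L_p$ be the Euler factor at $p$ of $L(f\otimes\chi_D,s)L(f\otimes\chi_{D_0},s)$, evaluated at $s=k$.

\begin{lemma}\label{lem:localint}
Let $p\mid N\Delta$, and let $Q_0$ be primitive at $p$. If $p\mid N$, assume that $Q_0$ lies in the orbit of Lemma \ref{lem:orbits}\,{\rm(b)}. Then $T(\Q_p)\cap\Kc_p=T(\Q_p)\cap G(\Z_p)$, and
\[
J_p(W_p)=\begin{cases}L_p&\text{if }p\nmid\Delta,\\(1-\frac1p)^{-1}L_p&\text{if }p\mid\Delta.\end{cases}
\]
\end{lemma}

\begin{proof}
First let $p\mid N$. We may take $Q_0=[0,\rho_p,1]$. The torus consists of the matrices
\[
g\sm s001g^{-1}=\sm s{(s-1)/\rho_p}01,\qquad g^{-1}=\sm1{1/\rho_p}01 .
\]
They are upper triangular, which proves the first claim. The characters $\chi_D$ and $\chi_{D_0}$ agree on $\Q_p^\times$, and their conductor exponent is $\operatorname{ord}_p\rho_p=j_0$. The integral in \eqref{eq:splitJ} is
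\[
\int_{\Q_p^\times}\psi_p(y/\rho_p)W_p(y)\chi_{D_0}(y)\,d^\times y .
\]
If $j_0=0$, it equals $\sum_ja_f(p^j)\chi_{D_0}(p)^jp^{-jk}$, whose square is $L_p$. If $j_0\ge1$, only $y\in\Z_p^\times$ contributes. We get a normalized Gauss sum of absolute value $p^{j_0/2}/\phi(p^{j_0})$, where $\phi$ is Euler's function. Our measure gives $1+p^{j_0}\Z_p$ volume $1$, so it is $\phi(p^{j_0})\,d^\times s$. Thus $J_p(W_p)=p^{j_0}/\phi(p^{j_0})=(1-\frac1p)^{-1}$, while $L_p=1$.

Now let $p\nmid N$, so that $p\mid\Delta$, and put $\mu\coloneqq p^{1-k}a_f(p)$. Let $o$ be the standard vertex. The quotient $\langle\pi_p(t)W_p,W_p\rangle/\|W_p\|^2$ is a function $\Psi(d)$ of the distance $d$ between $o$ and $to$. The Hecke relations give
\[
\Psi(1)=\frac\mu{p+1},\qquad 1-\Psi(2)=\frac{(p+1)^2-\mu^2}{p(p+1)}=\frac1{(1-\frac1p)\|W_p\|^2}.
\]

Suppose that $p$ divides exactly one of $D$ and $D_0$. Let $\delta=\pm1$ be the value at $p$ of the character of the other one. Then $p$ ramifies in $K$, $j_0=0$, and $U_0$ has index $2$ in $T(\Q_p)$. The non-trivial coset moves $o$ by distance $1$, and $\chi=\delta$ on it. Hence
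\[
\Big(1-\frac1p\Big)J_p(W_p)=\frac{1+\delta\Psi(1)}{1-\Psi(2)}=\frac p{p+1-\delta\mu}=L_p .
\]

Finally suppose that $p$ divides both, so that $j_0\geq1$ and $L_p=1$. Let $o'$ be the parent of $o$. For $t\notin U_{j_0-1}$, the distance from $o$ to $to$ exceeds the distance from $o'$ to $to'$ by $2$. It is therefore constant on $tU_{j_0-1}$, and this coset contributes $0$ by \eqref{eq:cond}. The elements of $U_{j_0-1}\setminus U_{j_0}$ move $o$ by distance $2$, and $\chi$ has integral $-1$ over them. So $J_p(W_p)=(1-\Psi(2))\|W_p\|^2=(1-\frac1p)^{-1}$.
\end{proof}

\subsection{The trace of cycle integrals}

\begin{prop}\label{prop:cycle}
If $(D,D_0)$ is admissible and $w=w_{D,D_0}$, then
\[
|C_w(f)|^2=\frac{(k-1)!^2}{(2\pi)^{2k}}\Delta^{k-\frac12}L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k).
\]
\end{prop}

\begin{proof}
Let $D\ne D_0$, and let $S$ be the set of primes dividing $N\Delta$. By Lemma \ref{lem:localint}, the group $U=T(\A_{\rm fin})\cap\Kc$ is the same as in level one. Apply the bijection in the proof of Lemma \ref{lem:global} in level one, together with Lemma \ref{lem:orbits}\,(a). It shows that $\vol([T])=2h^+(\Delta)\log\epsilon_\Delta$. Here $h^+(\Delta)$ is the number of $\slz$-classes of primitive forms, and $\epsilon_\Delta>1$ is the smallest unit of norm $1$ in the order of discriminant $\Delta$. Dirichlet's class number formula gives
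\[
\vol([T])=2\sqrt\Delta\sum_{n\ge1}\Big(\frac\Delta n\Big)\frac1n=2\sqrt\Delta\,L^S(1,\eta)\prod_{p\mid N,\ p\nmid\Delta}\Big(1-\frac1p\Big)^{-1}.
\]
The claim follows from Lemmas \ref{lem:global} and \ref{lem:localint}.

If $D=D_0$, then \eqref{eq:factor} holds over $\Z$. So the forms $[0,|D|,c]$, with $c$ modulo $|D|$ and prime to $D$, represent the $\Gamma$-classes in the support of $w$. They are inequivalent, since an equivalence must fix the terminal point $\infty$ of their geodesics. Thus
\[
C_w(f)=i^k|D|^{k-1}\int_0^\infty\sum_{c\bmod|D|}\chi_D(c)f\Big(iy-\frac c{|D|}\Big)y^{k-1}\,dy .
\]
The inner sum is $\sum_n a_f(n)\chi_D(n)e^{-2\pi ny}$ times a Gauss sum of absolute value $|D|^{1/2}$. Its Mellin transform gives the claim, as $L(f\otimes\chi_D,k)$ is real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $w=w_{D,D_0}$. By Lemmas \ref{lem:parity} and \ref{lem:orbits}\,(d), there is a real $\beta$ with $C_w(f)=\beta$ if $\varepsilon=1$, and $C_w(f)=i\beta$ if $\varepsilon=-1$. In both cases $\re(\overline{C_w(f)}\Ec_f)=\beta\Phi_f^\varepsilon$. Now apply Corollary \ref{cor:hecke} and Proposition \ref{prop:cycle}.
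\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:all}}\label{sec:main}

\begin{lemma}\label{lem:point}
Let $\varepsilon=\pm1$. If $k\ge2$, then $\Phi_f^\varepsilon(\frac13)\ne\Phi^\varepsilon_f(0)$. If $k=1$, then $\Phi_f^\varepsilon(x)\ne\Phi_f^\varepsilon(0)$ for some $x\in\Q$ of denominator at most $N$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:third}
\Phi_f^+(0)-\Phi_f^+(\tfrac13)=\frac32\sum_{3\nmid n}\frac{a_f(n)}{n^{2k-1}},\qquad\Phi_f^-(\tfrac13)-\Phi_f^-(0)=\frac{\sqrt3}2L(f\otimes\chi_{-3},2k-1).
\end{equation}
If $k\ge2$, then $2k-1>k+\frac12$. Both series are then absolutely convergent Euler products, and so they do not vanish.

Let $k=1$, write $\Phi=\Phi_f^\varepsilon$, and put $\Phi(\infty)\coloneqq0$. For $\gamma\in\Gamma$, the period $\Phi(\gamma x)-\Phi(x)$ is independent of $x\in\Q\cup\{\infty\}$. Taking $\gamma=\sm10N1$ and $x=0,\infty$ shows that $\Phi(\frac1N)=0$. So if the claim fails, then $\Phi$ vanishes at all rationals of denominator at most $N$.

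The difference $\Phi(\sigma\infty)-\Phi(\sigma0)$ depends only on the coset $\Gamma\sigma\subset\slz$. Each coset has a representative with bottom entries in $[0,N]$, so all these differences vanish. By Manin's continued fraction argument, $\Phi=0$ identically. This contradicts the uniqueness in Proposition \ref{prop:ES}, applied to $f$ or to $if$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_f$ be the point given by Lemma \ref{lem:point} for $\varepsilon=(-1)^k\sgn(D_0)$. By Theorem \ref{thm:exact}, each of (i), (ii) and (iii) is equivalent to $\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
We use the following theorem of Friedberg and Hoffstein \cite[Theorem B]{FH}. If one quadratic twist of $\pi$ with prescribed components at finitely many places has root number $+1$, then infinitely many such twists have non-zero central value. Hence each admissibility class containing a twist of root number $+1$ contains some $D_0$ with $L(f\otimes\chi_{D_0},k)\ne0$. Let $\mathcal D$ consist of one such $D_0$ from each of these classes.

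By Theorem \ref{thm:exact} and Lemma \ref{lem:point}, $A(D,D_0)^2$ is $(DD_0)^{k-\frac12}L(f\otimes\chi_D,k)L(f\otimes\chi_{D_0},k)$ times a non-zero number depending only on $f$, $\T$ and $\sgn(D_0)$. Divide this by the same identity for the pair $(D_0,D_0)$.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}\label{sec:range}

We need translates of $W_p$ which are test vectors at non-split primes. Such translates are studied in \cite{FMP,Hu} under conditions on the ramification. The next lemma is less precise, but applies in all our cases.

\begin{lemma}\label{lem:nonsplit}
Let $p^n\,\|\,N$ with $n\geq1$. Suppose that $K_p$ is a field and that $s_p(D)=s_p(D_0)$.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item If $n=1$, then $p\mid\Delta$, the primitive forms over $\Z_p$ with $p\mid a$ make up one $\Kc_p$-orbit, and $J_p(W_p)\ne0$ for this orbit.
\item If $n\ge2$, then $J_p(W_p)\ne0$ for the orbit of some form $Q$ such that $8p^{3n}Q$ is integral at $p$.
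\end{enumerate}
\end{lemma}

\begin{proof}
Fix a form $Q_0$ over $\Q_p$, and let $\xi\ne0$ be as in Proposition \ref{prop:TS}. The torus is compact, so $J_p(W)$ is a positive multiple of $|\langle W,\xi\rangle|^2$. Hence $J_p(W_p)\ne0$ for the form $Q_0|g$ exactly when
\[
\ell(g)\coloneqq\langle\pi_p(g)W_p,\xi\rangle\ne0 .
\]
The function $\ell$ is not identically zero, as $\pi_p$ is irreducible. It satisfies $\ell(tg)=\chi(t)\ell(g)$.

(a) Here $\ell$ is a function on the set $G(\Q_p)/\Kc_p$ of oriented edges. Reversing an edge multiplies $\ell$ by $\omega_p(f)$. The sum of $\ell$ over the edges leaving a vertex is zero, because $\pi_p$ has no spherical vector. By \eqref{eq:cond}, $\ell$ vanishes on edges whose ends both have depth less than $j_0$. Also by \eqref{eq:cond}, it is constant on the edges from a given vertex of depth at least $j_0$ to its children.

Let $E$ be the set of edges from a vertex of depth $j_0$ to a vertex of depth at most $j_0$. If $\ell$ vanished on $E$, then it would vanish everywhere, by induction on the depth. So $E$ is not empty, which forces $p\mid\Delta$. Then each vertex of depth $j_0$ is the origin of exactly one edge in $E$. Hence $E$ is a single $T(\Q_p)$-orbit, and $\ell$ has no zero on $E$.

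Finally, write $Q_0|g=[a,b,c]$. The edge $g\Kc_p$ lies in $E$ exactly when $[a,b,c]$ is primitive and $[a,b,c]|\sm100p=[a/p,b,cp]$ is integral. This proves (a).

(b) For a vertex $o$, let $\Kc_o(m)$ be the group fixing every vertex within distance $m$ of $o$. For the standard vertex, this is the image of $1+p^mM_2(\Z_p)$. Put $m\coloneqq\max(\lceil n/2\rceil,j_0)$ and $M\coloneqq m+1$. We choose $Q_0$ so that the standard vertex has depth $0$.

We first show that $1+p^MM_2(\Z_p)$ fixes $\xi$. The group $\Kc_p$ is the pointwise stabilizer of a path of length $n$. Since $\ell\neq0$, there are therefore a vertex $o$ and a vector $W$ fixed by $\Kc_o(m)$ with $\langle W,\xi\rangle\ne0$.

Suppose that $o$ has depth $j\ge1$ and parent $o'$. The group $H\coloneqq\Kc_o(m)\cap\Kc_{o'}(m)$ is normal of index $p$ in $\Kc_{o'}(m)$. By Subsection \ref{sec:tree}, $U_{j+m-1}$ lies in $\Kc_{o'}(m)$ but not in $H$. So $\Kc_{o'}(m)=U_{j+m-1}H$, and the average of $W$ over $U_{j+m-1}$ is fixed by $\Kc_{o'}(m)$. This averaging does not change $\langle W,\xi\rangle$, because $j+m-1\ge j_0$. By induction we may assume that $o$ has depth $0$. Every vertex $to$ is then within distance $1$ of the standard vertex, so $1+p^MM_2(\Z_p)$ fixes every $\pi_p(t)W$. It therefore fixes $\int\chi(t)\pi_p(t)W\,dt$, which is a non-zero multiple of $\xi$.

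It follows that the Kirillov function $\xi(y)$ is supported in $p^{-M}\Z_p$ and is invariant under multiplication by $1+p^M\Z_p$. If it were supported in $p^{M+1}\Z_p$, then $\xi$ would be fixed by
\[
\begin{pmatrix}1&p^{-M-1}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p^M&1\end{pmatrix}.
\]
This matrix has determinant $1$ and trace $2+\frac1p$, so it generates an unbounded subgroup. That is impossible, since the matrix coefficients of $\pi_p$ vanish at infinity.

So $\xi$ is non-zero on $p^r\Z_p^\times$ for some $r$ with $|r|\le M$. Its restriction to this set is periodic modulo $p^{r+M}\Z_p$. By Fourier inversion, there is $u\in p^{-r-M}\Z_p$ with
\[
\int_{p^r\Z_p^\times}\psi_p(uy)\overline{\xi(y)}\,d^\times y\ne0 .
\]
As $n\ge2$, we have $a_f(p)=0$, and $W_p$ is the indicator function of $\Z_p^\times$. The integral is thus $\ell(g)$ for $g=\sm{p^{-r}}u01$.

The matrix $p^{r+M}g$ is integral with determinant $p^{r+2M}$. So $g$ moves the standard vertex to depth at most $3M$, and $p^{3M-j_0}Q_0|g$ is integral. If $m=\lceil n/2\rceil$, then $3M\le3n$. Otherwise $m=j_0\geq2$, so $p=2$ and $3M-j_0=2j_0+3\le9\le3n+3$.
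\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Let $w$ be a genus weight. By Corollary \ref{cor:hecke} and Lemmas \ref{lem:parity} and \ref{lem:point}, the function $\T\Ps_w$ is constant if $C_w(f)=0$, and $\T\Ps_w(x_f)\ne\T\Ps_w(0)$ otherwise.

(i) If $s_p(D)\ne s_p(D_0)$, then $\chi_D\neq\chi_{D_0}$ on $\Q_p^\times$, so $K_p$ is a field. By Proposition \ref{prop:TS}, $J_p$ vanishes identically. Lemma \ref{lem:global} gives $C_w(f)=0$.

(ii) If the product of $L$-values vanishes, then $C_w(f)=0$ for all $w$ by Lemma \ref{lem:global}. Suppose that it does not vanish. For $p\mid N$, take the orbit from Lemma \ref{lem:orbits}\,(b) if $p$ splits in $K$, and the orbit from Lemma \ref{lem:nonsplit} otherwise. Let $Q_0$ be the rational form provided by Lemma \ref{lem:orbits}\,(c). Then $8N^3Q_0$ is integral, and $J_p(W_p)\ne0$ for all $p\mid N\Delta$ by Lemmas \ref{lem:localint} and \ref{lem:nonsplit}. This forces $\chi$ to be trivial on $T(\Q_p)\cap\Kc_p$ for these $p$, and for all other $p$ this is clear. So \eqref{eq:genus} defines a genus weight $w$, and $C_w(f)\ne0$ by Lemma \ref{lem:global}.

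Now let $N$ be square-free. Then $Q_0$ is integral with $N\mid a$, so $\rho^2\equiv\Delta\pmod{4N}$ is solvable. Let $\rho$ be any solution. For $p\mid N$ and $b\in\Z_p$, the congruence $b^2\equiv\rho^2\pmod{4p\Z_p}$ implies $b\equiv\pm\rho\pmod{2p\Z_p}$, and the two signs agree if $p\mid\Delta$. At a split prime we can therefore choose $\rho_p\equiv\rho\pmod{2p\Z_p}$. At a non-split prime we have $p\mid\Delta$, so the condition $b\equiv\rho\pmod{2p\Z_p}$ follows from $p\mid a$. With these choices, the genus of $Q_0$ is the set of primitive forms in $\Qc_{N,\Delta,\rho}$, and $w=\pm w_{D,D_0}$ by Lemma \ref{lem:orbits}\,(d).
\end{proof}

\section{Numerical examples}\label{sec:ex}

The values below can be checked by hand, using the identity after \eqref{eq:Pw} to list the forms.

\subsection{Weight $4$, Level $9$}

The space $S_4(9)$ is spanned by the eta product $f=\eta(3z)^8$, so we take $\T=1$.
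\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
(D,D_0)&(1,1)&(13,1)&(-3,-3)&(-39,-3)&(-516,-3)\\\hline
\rho&1&7&3&3&12\\
\Ps_{D,D_0}(0)&-\frac1{36}&0&0&0&0\\
\Ps_{D,D_0}(\frac13)&\frac1{36}&\frac13&\frac16&1&0
\end{array}
\]
The second and fourth values at $\frac13$ come from the single forms $[-9,7,-1]$ and $[27,-15,1]$. The formula of Corollary \ref{cor:all} gives
\[
\frac{L(f\otimes\chi_{13},2)}{L(f,2)}=\frac{36}{13^{3/2}}=\frac{L(f\otimes\chi_{-39},2)}{L(f\otimes\chi_{-3},2)}.
\]
The two quotients must agree, since $f\otimes\chi_{-3}=f$. The last column shows that $L(f\otimes\chi_{-516},2)=0$.

\subsection{Weight $2$, Level $32$}

The space $S_2(32)$ is spanned by $f=\eta(4z)^2\eta(8z)^2$. Take $D_0=-8$, so that $\varepsilon=1$. The identities \eqref{eq:third} hold for $k=1$ by analytic continuation, and $L(f,1)\ne0$, so we may take $x_f=\frac13$. The weight functions below satisfy the hypothesis of Proposition \ref{prop:split}, and the cusps $0$ and $\frac13$ are equivalent. Hence $A(D,D_0)=\lambda\big(\Ps_{D,D_0}(\frac13)-\Ps_{D,D_0}(0)\big)$.
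\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
D&-8&-136&-328\\\hline
\rho&8&8&24\\
\Ps_{D,-8}(0)&1&2&4\\
\Ps_{D,-8}(\frac13)&0&2&0
\end{array}
\]
Thus $L(f\otimes\chi_{-136},1)=0$, in line with the fact that $34$ is a congruent number. We also obtain $L(f\otimes\chi_{-328},1)=\frac{16}{\sqrt{41}}L(f\otimes\chi_{-8},1)$, in agreement with Tunnell's formula \cite{Tun1}.

\section{Questions for future work}\label{sec:q}

\begin{enumerate}[leftmargin=*]
\item In weight $2$ our test point depends on $f$. By \eqref{eq:third}, the point $\frac13$ can fail, for instance when $\varepsilon=1$ and $L(f,1)=0$. Is there a finite set of test points which works for all newforms of weight $2$?
\item We have not optimized the factor $8N^3$ in Theorem \ref{thm:range}. For non-admissible pairs and general $N$, can one describe a single genus in closed form and evaluate the constant, as in Theorem \ref{thm:exact}?
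\end{enumerate}

\end{document}
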